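\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\Dy}{\mathrm{D}y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Complete quadratic closed $\G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant proved that a $\lambda$-quadratic closed $\G_2$-structure on a compact manifold is torsion-free unless $\lambda=1/6$. Ball constructed non-compact examples for five other values of $\lambda$, and proved that those with special torsion of negative type are never complete.

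We remove the hypothesis on the torsion type. For every $\lambda$ other than $0$ and $1/6$, we show that the torsion at the centre of a relatively compact ball of radius $R$ is at most $C(\lambda)/R$. In particular, a complete $\lambda$-quadratic closed $\G_2$-structure is torsion-free, with no assumption on its curvature or volume growth. The value $1/6$ is a true exception, so the existence problem for complete structures is settled for every $\lambda\neq0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\varphi$ be a closed $\G_2$-structure on a connected 7-manifold $M$, with metric $g$ and dual 4-form $\psi=*\varphi$. The failure of $g$ to have holonomy in $\G_2$ is measured by the torsion 2-form $\tau$, which is defined by $d\psi=\tau\wedge\varphi$. Bryant \cite{Bry} singled out the structures for which $d\tau$ is a quadratic function of $\tau$.

\begin{definition}
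Given $\lambda\in\R$, we call $\varphi$ \emph{$\lambda$-quadratic} if
\begin{equation}\label{eq:quad}
d\tau=\tfrac{1+\lambda}{7}\,|\tau|^2\varphi+\lambda\,{*}(\tau\wedge\tau).
\end{equation}
\end{definition}

This family contains the Einstein condition ($\lambda=1/2$), the extremally Ricci-pinched or ERP condition ($\lambda=1/6$), and the condition that $\varphi$ be an eigenform of its own Laplacian ($\lambda=0$). Ball \cite{Ball} showed that solutions with $\tau\neq0$ exist locally for $\lambda=-1$, $-1/8$, $1/6$, $1/3$, $2/5$ and $3/4$. It is natural to ask which values of $\lambda$ admit complete solutions. The following facts are known.
\begin{itemize}
\item If $M$ is compact and $\tau\not\equiv0$, then $\lambda=1/6$ \cite{Bry}. The Einstein case is also due to Cleyton--Ivanov \cite{CI}.
\item For $\lambda=1/6$ there are complete examples, both homogeneous \cite{Bry} and inhomogeneous \cite{Ball}.
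\item If $|\tau^3|^2=\frac23|\tau|^6\neq0$ everywhere, which is the case of \emph{special torsion of negative type}, then $g$ is incomplete \cite[Theorem 5.2]{Ball}.
\item A complete $1/2$-quadratic structure is torsion-free. This is due to Payne \cite{Payne}.
\end{itemize}

\subsection{Results and methods}

Our main result is a local estimate, proved in \S\ref{ssect:proof}.

\begin{thm}\label{thm:main}
For every $\lambda\notin\{0,1/6\}$ there is a constant $C(\lambda)$ with the following property. If $(M,\varphi)$ is a $\lambda$-quadratic closed $\G_2$-structure and the metric ball $B(z,R)\subset M$ has compact closure, then
\[
|\tau|(z)\leq\frac{C(\lambda)}{R}.
\]
\end{thm}

Letting $R\to\infty$ gives the extension of the theorems of Bryant and Ball.

\begin{cor*}
Let $\lambda\neq0$. There is a complete $\lambda$-quadratic closed $\G_2$-structure that is not torsion-free if and only if $\lambda=1/6$.
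\end{cor*}

The rate $1/R$ cannot be improved in general. Ball's examples of negative type on $\R^+\times N$, with $N$ compact, have $|\tau|$ equal to a constant divided by the distance to the incomplete end.

We do not decide whether there are complete eigenforms with $\tau\neq0$. Our proof uses the formula for $d\,{*}(\tau\wedge\tau)$ obtained by differentiating \eqref{eq:quad}, and there is no such formula when $\lambda=0$.

\subsubsection{The two regimes}

The Laplacian of $u=|\tau|^2$ is a constant multiple of $u^2$. When the constant is positive, the theorem follows at once from the maximum principle (\S\ref{ssect:easy}). The substance of this article is the case where it is negative, that is,
\begin{equation}\label{eq:range}
0<\lambda<\tfrac16\qquad\text{or}\qquad\tfrac12<\lambda<\tfrac43 .
\end{equation}
Here $u$ is superharmonic, and we have to understand the geometry near its maximum.

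In \S\ref{sect:level} we derive a second order identity for $|\tau^3|$ on the level sets of $u$. In \S\ref{sect:limits} we show that the curvature is automatically bounded where $u$ is almost maximal. A failure of Theorem \ref{thm:main} therefore produces a limit on which $u$ attains its maximum, and the identity gives a sharp gradient bound on this limit. In \S\ref{sect:max} we deduce that the maximum set of $u$ is a coassociative K\"ahler--Einstein 4-manifold of positive scalar curvature, and we determine its second fundamental form. One Taylor coefficient of $u$ along this set can then be computed in two ways, and the two answers disagree.

\subsubsection{Related ideas}

The gradient bound of Proposition \ref{prop:sharp} is in the style of Modica's estimate \cite{Modica}, and Lemma \ref{lem:grad} is the argument of Cheng--Yau \cite{CY}. Lemma \ref{lem:KK} is the Bochner argument used by Fine--Yao \cite{FY} for torsion-free hypersymplectic structures. Lemma \ref{lem:AK} is a pointwise substitute, in a special case, for Sekigawa's integral argument \cite{Sek}. Its proof adapts the curvature computation for Monge--Amp\`ere foliations \cite{BK,Burns}, and starts from structure equations like those of \cite[\S4.3]{Ball}. The splitting of \S\ref{ssect:split} extends the one used in \cite{Bry,Ball} for ERP structures.

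\section{Preliminaries}\label{sect:prelim}

We follow the conventions of \cite{Bry}. The monomials in an orthonormal coframe have length one, and $\Delta=\tr\nabla^2$ on functions.

\subsection{The torsion form}

For any closed $\G_2$-structure we have \cite{Bry,LW}
\begin{equation}\label{eq:nablaphi}
d^*\tau=0,\qquad \nabla_Y\varphi=-\tfrac12\,(Y\hk\tau)^\sharp\hk\psi .
\end{equation}
At each point there is an orthonormal coframe in which
\[
\varphi=\eta\wedge\omega+\rho,\qquad
\psi=\tfrac12\omega^2-\eta\wedge\hat\rho,\qquad
\tau=a_1\omega_1+a_2\omega_2+a_3\omega_3,
\]
where $a_1+a_2+a_3=0$, $\eta=e^1$, $(\omega_1,\omega_2,\omega_3)=(e^{45},e^{67},e^{23})$, $\omega=\omega_1+\omega_2+\omega_3$, and
\[
\rho+i\hat\rho=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7).
\]
Define
\[
u=|\tau|^2,\quad V^\flat=\tfrac16\,{*}\tau^3,\quad D=|V|,\quad f=D^2/u^3,\quad
\Pi(Y,Z)=\langle Y\hk\tau,Z\hk\tau\rangle .
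\]
After changing the signs of $e^1,e^3,e^5,e^7$ if necessary, $V=De_1$ and $D=a_1a_2a_3$. The symmetric tensor $\Pi$ annihilates $e_1$ and equals $a_i^2$ on the plane of $\omega_i$. If $(i,j,k)$ is a permutation of $(1,2,3)$, then
\begin{equation}\label{eq:roots}
a_ja_k=a_i^2-\tfrac u2,\qquad a_i^3=\tfrac u2a_i+D,\qquad
\prod_{i<j}(a_i-a_j)^2=\tfrac12u^3(1-54f).
\end{equation}
Thus $0\leq f\leq1/54$, and the two extremes are Ball's positive and negative types. We also have
\begin{equation}\label{eq:gamma}
{*}\tau^2=2\eta\wedge(a_2a_3\omega_1+a_3a_1\omega_2+a_1a_2\omega_3).
\end{equation}

\subsection{The quadratic condition}

From now on $\varphi$ is $\lambda$-quadratic. Put
\[
m=\frac{1-6\lambda}{7},\qquad \mu=\frac{1+\lambda}{7}=\frac{1-m}{6}.
\]
We use three formulas of Bryant \cite[\S4.6]{Bry}, recalled in \cite[\S3]{Ball}. In our notation they are
\begin{gather}
\dv V=-\tfrac12mu^2,\qquad (3\lambda-4)\,du=42\lambda(2\lambda-1)V^\flat,\label{eq:bry}\\
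\Ric=-\tfrac{1+2m}{6}\,u\,g+\tfrac{2+7m}{6}\,\Pi .\label{eq:ric}
\end{gather}
To get the last one, insert \eqref{eq:quad} in the formula $\Ric=\frac14ug-\frac14\mathsf j(d\tau-\frac12{*}\tau^2)$, and use $\mathsf j(\varphi)=6g$ and $\mathsf j({*}\tau^2)=4\Pi-2ug$.

For $\lambda\notin\{0,4/3\}$ set
\[
K=\frac{42\lambda(2\lambda-1)}{3\lambda-4}=\frac{2(1-7m)(2+7m)}{3(1+m)},\qquad
\nu=\frac{\mu K}{2\lambda}=\frac{(1-m)(2+7m)}{3(1+m)}.
\]
Then \eqref{eq:bry} and the exterior derivative of \eqref{eq:quad} give
\begin{equation}\label{eq:basic}
\nabla u=KV,\qquad \Delta u=-\tfrac12Kmu^2,\qquad d\,{*}\tau^2=-2\nu\,V^\flat\wedge\varphi .
\end{equation}
In particular $|\nabla u^{-1/2}|\leq|K|$ wherever $u>0$.

Three more constants will appear:
\begin{equation}\label{eq:const}
\begin{aligned}
p&=3\nu-6\mu-4m=\frac{1+m-10m^2}{1+m},\\
b&=\nu-3\mu-\frac{3m}2=\frac{(1-4m)(1+5m)}{6(1+m)},\\
s&=4m\Big(\nu-\frac{1+m}3\Big)=\frac{4m(1+3m-8m^2)}{3(1+m)}.
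\end{aligned}
\end{equation}
We have $Km>0$ exactly when $m\in(0,\frac17)\cup(-1,-\frac27)$, which is the range \eqref{eq:range}. In this range
\begin{equation}\label{eq:signs}
pm>0,\qquad b\neq0,\qquad s>0 .
\end{equation}

\subsection{The associative splitting}\label{ssect:split}

On the open set where $u>0$ and $f<1/54$, number the $a_i$ so that $|a_3|$ is the smallest. It is strictly the smallest, so
\[
P=\langle e_1,e_2,e_3\rangle,\qquad Q=\langle e_4,e_5,e_6,e_7\rangle
\]
are smooth bundles, being sums of eigenspaces of $\Pi$. The field $V$ is a section of $P$. For any oriented orthonormal coframe $e^1,e^2,e^3$ of $P$,
\[
\varphi=e^{123}+e^i\wedge\Sigma_i,\qquad \psi=\vol_Q+{\star}e^i\wedge\Sigma_i .
\]
Here $\star$ is the Hodge star of $P$, and the $\Sigma_i$ are self-dual 2-forms on $Q$ with $\Sigma_i\wedge\Sigma_j=2\delta_{ij}\vol_Q$. Write $\Sigma_i=g(I_i\cdot,\cdot)$, and $\Sigma_Y=Y^i\Sigma_i$, $I_Y=Y^iI_i$ for $Y\in P$. With our conventions $I_1I_2=-I_3$, and cyclically.

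Let $\sigma$ be the anti-self-dual part of $\tau|_Q$. In the coframe that diagonalises $\tau$ it is a multiple of $\omega_1-\omega_2$, and we put $v=a_3e_1$. Then \eqref{eq:roots} and \eqref{eq:gamma} give
\begin{equation}\label{eq:tausplit}
\begin{gathered}
V=(|v|^2-\tfrac u2)\,v,\qquad \tau=\sigma+{\star}v^\flat-\tfrac12\Sigma_v,\\
{*}\tau^2=(2|v|^2-u)\,e^{123}-v^\flat\wedge(2\sigma+\Sigma_v).
\end{gathered}
\end{equation}
Both $\sigma$ and $v$ are smooth. The second fundamental forms of the two distributions are
\[
A(Y,Z)=(\nabla_YZ)^Q\quad(Y,Z\in P),\qquad A'(q,q')=(\nabla_qq')^P\quad(q,q'\in Q).
\]
They need not be symmetric. Call a bilinear map $t\colon P\times P\to Q$ \emph{primitive} if $\sum_jI_j\,t(Y,e_j)=0$ for all $Y$.

\begin{lem}\label{lem:split}
\begin{enumerate}
\item The isomorphism $Y\mapsto\Sigma_Y$ from $P$ to $\Lambda^2_+Q^*$ is parallel in the directions of $Q$, for the connections obtained by projecting $\nabla$.
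\item The tensor $A$ is primitive.
\item A skew-symmetric primitive map is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The endomorphism associated with $\tau$ preserves $P$ and $Q$. By \eqref{eq:nablaphi}, we therefore have $(\nabla_q\varphi)(Y,q',q'')=0$ and $(\nabla_Y\varphi)(Z,Z',q)=0$. The first equation gives (1). Differentiating $\varphi(e_1,e_2,q)=0$ along $Y$ and using the second gives
\[
I_1A(Y,e_2)-I_2A(Y,e_1)-A(Y,e_3)=0,
\]
and (2) follows on applying $-I_3$.

For (3), let $t_1=t(e_2,e_3)$, and cyclically. Taking $Y=e_1$ gives $I_2t_3=I_3t_2$, that is, $I_2t_2+I_3t_3=0$. This equation and its cyclic permutations force $t=0$.
\end{proof}

\subsection{Two maximum principles}

\begin{lem}\label{lem:KK}
Let $(L,g_L)$ be a Riemannian manifold and $G$ a map from $L$ to the symmetric space $\mathrm{SL}(n,\R)/\mathrm{SO}(n)$ of positive definite matrices of determinant one. If $g_L+G_{ab}\,dt^adt^b$ is Ricci-flat, then $|dG|$ has no positive local maximum.
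\end{lem}

\begin{proof}
Let $\gamma=\tr(G^{-1}dG\otimes G^{-1}dG)$. The Ricci-flat condition says that $G$ is harmonic and $\Ric_L=\frac14\gamma$. The target has non-positive curvature, so the Bochner formula of Eells--Sampson \cite{ES} gives
\[
\tfrac12\Delta|dG|^2\geq\tfrac14|\gamma|^2\geq\frac{|dG|^4}{4\dim L}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:AK}
Let $X$ be an oriented Einstein 4-manifold with $W^+=0$ and scalar curvature $s_X\geq0$. If $\sigma$ is a closed anti-self-dual 2-form of constant length, then $|\nabla\sigma|$ has no positive local maximum.
\end{lem}

\begin{proof}
We may assume $\sigma\neq0$, so that $\sigma$ defines an almost K\"ahler structure. On its unitary coframe bundle, the canonical Hermitian connection $\kappa$ satisfies
\begin{equation}\label{eq:AK}
d\theta_a=-\kappa_{a\bar b}\wedge\theta_b+N_a\,\bar\theta_1\wedge\bar\theta_2,\qquad a=1,2,
\end{equation}
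where $|N|$ is a constant multiple of $|\nabla\sigma|$. The trace-free part of $\kappa$ is the Levi-Civita connection of $\Lambda^2_+$. By hypothesis its curvature has the same form as on $\mathbb{CP}^2$. Hence
\[
d\kappa_{a\bar b}+\kappa_{a\bar c}\wedge\kappa_{c\bar b}=k\,\theta_a\wedge\bar\theta_b+\delta_{ab}\,\varpi,\qquad k=s_X/24\geq0,
\]
for some 2-form $\varpi$. Put $\nabla N_a=dN_a+\kappa_{a\bar b}N_b+\kappa_{b\bar b}N_a$. Differentiating \eqref{eq:AK},
\[
(k\,\bar\theta_b\wedge\theta_b+\varpi)\wedge\theta_a
=\nabla N_a\wedge\bar\theta_1\wedge\bar\theta_2
+N_a\,\theta_1\wedge\theta_2\wedge(\bar N_1\bar\theta_2-\bar N_2\bar\theta_1).
\]
Take $a=1$. The $(1,2)$-part shows that $(\nabla N_1)^{1,0}$ is a multiple of $\theta_1$. The $(2,1)$-part shows that the coefficient of $\theta_2\wedge\bar\theta_2$ in $\varpi$ is $k+|N_1|^2$.

Suppose that $|N|$ has a positive local maximum at a point, and choose a coframe there with $N_2=0$. The structure equations show that the system $\theta_1=\kappa_{1\bar2}=0$ is Frobenius. So there is a surface through the point, with a field of coframes extending the chosen one, on which these two forms vanish. Give it the complex structure for which $\theta_2$ has type $(1,0)$, and let $\chi=2\kappa_{1\bar1}+\kappa_{2\bar2}$. On the surface, $dN_1+\chi N_1$ has type $(0,1)$. Therefore
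\[
\partial\bar\partial\log|N_1|^2=d\chi=(4k+3|N_1|^2)\,\theta_2\wedge\bar\theta_2 ,
\]
and $\log|N_1|$ is strictly subharmonic. But $|N_1|\leq|N|$, with equality at the chosen point, so $|N_1|$ has a local maximum there. This is a contradiction.
\end{proof}

\section{The level sets of the scalar curvature}\label{sect:level}

In this section $\lambda\notin\{0,1/2,4/3\}$, so that $K\neq0$. Define
\begin{equation}\label{eq:w}
H=\nabla V,\qquad w=D^2-\frac{m}{9K}(1-u^3).
\end{equation}
The tensor $H$ is symmetric by \eqref{eq:basic}, and
\begin{equation}\label{eq:gradw}
\nabla w=2\big(H+\tfrac m6u^2\big)V .
\end{equation}

Where $V\neq0$, the level sets of $u$ have unit normal $\xi=V/D$ and carry the $\mathrm{SU}(3)$-structure $(\omega,\rho)$. Let $H_{ij}$ be the entries of the Hermitian part of $H|_{\xi^\perp}$ in a unitary frame that diagonalises $\tau$.

\begin{prop}\label{prop:identity}
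On the set where $0<f<1/54$, put $x=-V(w)/(4u^2D^2)$ and
\[
\Phi=24x^2+px+\frac{16f(9x+b)^2}{1-54f}.
\]
Then
\begin{equation}\label{eq:identity}
\dv(\Pi\nabla w)-\frac{3\,\Pi(\nabla w,\nabla w)}{2D^2}
=4u^2D^2\,\Phi+8\big(a_1^2|H_{23}|^2+a_2^2|H_{31}|^2+a_3^2|H_{12}|^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $t=u/K$ and $h=1/D$, so that $\eta=h\,dt$. A dot denotes the Lie derivative along $h\xi$, and a subscript $6$ refers to the level sets. We identify a real $(1,1)$-form with a Hermitian matrix in such a way that $\omega$ is the identity. Then $\tau$ is $T=\mathrm{diag}(a_1,a_2,a_3)$. For $(1,1)$-forms $\alpha,\beta$ and a tangent vector $Y$ we have
\begin{gather*}
\rho\wedge\hat\rho=4\vol_6,\qquad
\alpha\wedge\beta\wedge\omega=(\tr\alpha\tr\beta-\tr\alpha\beta)\vol_6,\\
(Y\hk\rho)\wedge\omega=Y^\flat\wedge\hat\rho,\qquad
(Y\hk\rho)\wedge\hat\rho=2\,Y\hk\vol_6 .
\end{gather*}

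\emph{Step 1: the evolution equations.} Let $\theta$ be the $(1,1)$-form with matrix $T^{-1}$. By \eqref{eq:gamma}, ${*}\tau^2=2\,dt\wedge\theta$. The equations $d\varphi=0$, $d\psi=\tau\wedge\varphi$, \eqref{eq:quad} and \eqref{eq:basic} give
\begin{equation}\label{eq:evol}
\begin{gathered}
d_6\rho=0,\qquad \dot\rho=d_6(h\omega),\qquad
\omega\wedge\dot\omega+d_6(h\hat\rho)=h\,\tau\wedge\omega,\\
d_6\tau=\mu u\rho,\qquad \dot\tau=h(mu+2\lambda T^2),\qquad d_6\theta=\nu\rho .
\end{gathered}
\end{equation}
In the formula for $\dot\tau$ we used $DT^{-1}=T^2-\frac u2$ and $\mu-\lambda=m$.

Since $d_6\rho=0$, the form $d_6\hat\rho$ has type $(2,2)$. Define a Hermitian matrix $E$ by $\alpha\wedge d_6\hat\rho=-4\tr(E\alpha)\vol_6$, and let $c=\tr E$. Differentiating $\tau\wedge\hat\rho=0$ and $\theta\wedge\hat\rho=0$ gives
\begin{equation}\label{eq:moments}
\tr(ET)=\mu u,\qquad \tr(ET^{-1})=\nu .
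\end{equation}
The third equation of \eqref{eq:evol} has the solution
\[
\dot\omega=h(T+2c-4E)-\nabla_6h\hk\rho .
\]
So the second fundamental form $D^{-1}H$ of a level set has Hermitian part $\frac12(T+2c-4E)$. In particular $H_{ij}=-2DE_{ij}$ for $i\neq j$, and the mean curvature is $2c$. Thus $\xi(D)+2cD=\dv V=-\frac12mu^2$. With \eqref{eq:gradw} this becomes
\begin{equation}\label{eq:x0}
x_0:=\frac{cD}{u^2}=x-\frac m6 .
\end{equation}

\emph{Step 2: a closed 2-form.} Differentiating $d_6\theta=\nu\rho$ in $t$ shows that $\Xi=\dot\theta-\nu h\omega$ is closed on each level set. As maps from vectors to covectors, $\theta=\omega\tau^{-1}\omega$. Hence
\[
\dot\theta(Y,Z)=\dot\omega(T^{-1}Y,Z)+\dot\omega(Y,T^{-1}Z)-\dot\tau(T^{-1}Y,T^{-1}Z).
\]
Since $a_i^{-1}+a_j^{-1}=-a_k^2/D$, we obtain
\[
\Xi=h\big(2-2\lambda-\nu+4cT^{-1}-4ET^{-1}-4T^{-1}E-muT^{-2}\big)+(h\Pi\nabla h)\hk\rho .
\]
Now $d_6(\Xi\wedge\hat\rho)=\Xi\wedge d_6\hat\rho$. Only the last term of $\Xi$ contributes to the left side, and only the $(1,1)$-part contributes to the right side. Using \eqref{eq:moments},
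\begin{equation}\label{eq:pre}
\tfrac12D^2\dv_6(D^{-3}\Pi\nabla D)
=D\big((2-2\lambda+3\nu)c-8\tr(E^2T^{-1})-mu\tr(ET^{-2})\big).
\end{equation}
For $Y$ tangent to the level sets, $\dv_6Y=D^{-1}\dv(DY)$. Also $\Pi\nabla D=\Pi\nabla w/(2D)$, because $\Pi V=0$. It follows that $4D^2$ times the left side of \eqref{eq:pre} is the left side of \eqref{eq:identity}.

\emph{Step 3: the algebra.} The off-diagonal entries of $E$ contribute $8\sum_{i<j}a_k^2|E_{ij}|^2$ to the right side of \eqref{eq:pre}. After multiplication by $4D^2$, this is the last term of \eqref{eq:identity}. It remains to show that the diagonal entries $c_i=E_{ii}$ contribute $u^2\Phi$.

The $c_i$ are determined by their sum $c$ and by \eqref{eq:moments}. Using \eqref{eq:roots} we find
\[
(a_i-a_j)(a_i-a_k)\,c_i=ca_i^2+\mu ua_i+\nu D,\qquad
\sum_i\frac{c_i}{a_i^2}=\frac{(2\mu-\nu)u}{2D}.
\]
We have $(a_j-a_k)^2=2u-3a_i^2$. For $n=-1,0,1,2,3$, the sums $\sum_ia_i^n(2u-3a_i^2)$ are $-u^2/D$, $3u$, $-9D$, $u^2/2$ and $-3uD/2$. Therefore
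\[
-\frac D{u^2}\sum_i\frac{c_i^2}{a_i}
=\frac{3x_0^2-2\mu x_0+36\nu x_0f+2(\nu-3\mu)^2f}{1-54f}
=3x_0^2-2\mu x_0+\frac{2f(9x_0+\nu-3\mu)^2}{1-54f}.
\]
Since $1-\lambda=2m+5\mu$, the contribution of the $c_i$, divided by $u^2$, is
\[
(6x_0+m)\big(4x_0+\tfrac\nu2-\mu\big)+\frac{16f(9x_0+\nu-3\mu)^2}{1-54f}.
\]
By \eqref{eq:x0} and \eqref{eq:const}, this is $\Phi$.
\end{proof}

\section{Limits at points of almost maximal torsion}\label{sect:limits}

Throughout this section $\lambda$ is fixed, and $C$ denotes constants that depend only on $\lambda$.

\subsection{Admissible sequences}\label{ssect:easy}

\begin{definition}
A sequence $(M_i,\varphi_i,z_i)$ of pointed $\lambda$-quadratic structures is \emph{admissible} if, for every $R$, the ball $B(z_i,R)$ has compact closure for large $i$ and
\[
\limsup_{i\to\infty}\ \sup_{B(z_i,R)}u\leq1 .
\]
For $\delta\geq0$, let $\mathcal C_\delta$ be the class of admissible sequences with $\liminf u(z_i)\geq1-\delta$.
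\end{definition}

Admissibility is preserved if the base points are moved a bounded distance.

\begin{lem}\label{lem:pick}
If the conclusion of Theorem \ref{thm:main} fails for $\lambda$, then $\mathcal C_0$ is not empty.
\end{lem}

\begin{proof}
Write $\ell=u^{-1/2}\in(0,\infty]$. There are balls $B(o_i,R_i)$ with compact closure such that $\epsilon_i=4\ell(o_i)/R_i\to0$. Let $z_i$ minimise $\ell+\epsilon_i\,d(o_i,\cdot)$ over the closure. Then $d(o_i,z_i)\leq R_i/4$ and $\ell(z_i)\leq\ell(o_i)$. Moreover $\ell\geq\ell(z_i)-\epsilon_i\,d(z_i,\cdot)$ on $B(z_i,R_i/2)$. Rescale $\varphi_i$ so that $u(z_i)=1$, which preserves \eqref{eq:quad}. Then $\ell\geq1-\epsilon_i\,d(z_i,\cdot)$ on a relatively compact ball of radius at least $2/\epsilon_i$.
\end{proof}

Along an admissible sequence the Ricci curvature is bounded on balls, by \eqref{eq:ric}. So the Laplacian comparison theorem is available, with Calabi's barrier argument at the cut locus.

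\begin{prop}\label{prop:easy}
If $\lambda\notin\{0,1/6\}$ does not lie in the range \eqref{eq:range}, then $\mathcal C_0$ is empty.
\end{prop}

\begin{proof}
If $\lambda=4/3$, then \eqref{eq:bry} gives $V=0$, and then $u=0$.

The case $\lambda=1/2$ is Payne's \cite{Payne}, and we recall the argument. Here $u$ is constant, and we may scale it to be $1$. Then $\dv V=1/7$ and $|V|\leq54^{-1/2}$, so the volume of relatively compact balls grows at exponential rate at least $\sqrt{54}/7$. Since $\Ric=-g/14$ and $\sqrt{3/7}<\sqrt{54}/7$, this contradicts the Bishop--Gromov inequality once the radius exceeds a universal constant.

In the remaining cases $Km<0$. Given a sequence in $\mathcal C_0$, we may assume after rescaling that $u(z_i)=1$. Choose $\epsilon_i\to0$ with $u<1+\epsilon_i$ on the closed unit ball about $z_i$. The maximum of $u-2\epsilon_i\,d(z_i,\cdot)^2$ over this ball is attained at an interior point, where $u\geq1$. At that point $\frac12|Km|\leq\Delta u\leq C\epsilon_i$, which is impossible for large $i$.
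\end{proof}

\emph{From here until \S\ref{ssect:proof}, we assume that $\lambda$ lies in the range \eqref{eq:range}.}

\begin{lem}\label{lem:grad}
For every sequence in $\mathcal C_0$ we have $f(z_i)\to0$.
\end{lem}

\begin{proof}
Choose $\epsilon_i\to0$ such that $U=1+\epsilon_i-u$ is positive on $B(z_i,1)$, and let $G=|\nabla U|^2$. On this ball $U$ and $\Delta U$ are bounded. By \eqref{eq:basic} and the Bochner formula,
\[
\Delta G\geq2|\nabla^2U|^2-CG\geq\frac{|\nabla G|^2}{2G}-CG .
\]
Let $0\leq\zeta\leq1$ be a radial cut-off function supported in the ball, with $\zeta(z_i)=1$, $|\nabla\zeta|^2\leq C\zeta$ and $\Delta\zeta\geq-C$. At a positive maximum of $\zeta G/U$ we have $\nabla G/G=\nabla U/U-\nabla\zeta/\zeta$, and so $|\nabla G|^2/G^2\leq\frac32G/U^2+C/\zeta$. At the same point,
\[
0\geq\Delta\log\frac{\zeta G}{U}\geq-\frac{|\nabla G|^2}{2G^2}+\frac G{U^2}-\frac CU-\frac C\zeta
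\geq\frac{G}{4U^2}-\frac CU-\frac C\zeta .
\]
Hence $\zeta G/U\leq C$ everywhere. So $K^2D^2(z_i)\leq CU(z_i)\to0$.
\end{proof}

\subsection{Local limits}\label{ssect:local}

Our sequences may collapse, so we only take limits of small pieces. We say that $(M_i,\varphi_i,z_i)$ \emph{converges} to a structure $\varphi$ on a ball $\mathbb B\subset\R^7$ if there are local diffeomorphisms $\Psi_i\colon\mathbb B\to M_i$, with $\Psi_i(0)=z_i$, such that $\Psi_i^*\varphi_i\to\varphi$ smoothly. We also require the forms $\Psi_i^*\hat\tau_i$, where $\hat\tau_i=\tau_i/|\tau_i|(z_i)$, to converge smoothly to a form $\hat\tau$.

Suppose that $u(z_i)>0$, and that $u$ and $|\Rm|$ are uniformly bounded on relatively compact balls of a fixed radius about $z_i$. Then a subsequence converges. Indeed, the pull-back of the metric by $\exp_{z_i}$ has harmonic coordinates on a ball of definite size, in which it is bounded in $C^{1,\alpha}$ \cite{JK}. On a smaller ball $\hat\tau_i$ is bounded, because $u^{-1/2}$ is Lipschitz. By \eqref{eq:quad}, \eqref{eq:nablaphi} and \eqref{eq:ric}, the tensors $(d+d^*)\hat\tau_i$, $\nabla\varphi_i$ and $\Ric$ are polynomial in $g_i^{\pm1}$, $\varphi_i$, $\psi_i$ and $\hat\tau_i$, with bounded coefficients. Interior elliptic estimates then bound all derivatives.

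We will take limits from the classes $\mathcal C_\delta$, and from one more class. Let $\mathcal B$ consist of the sequences such that, for every $R$, the ball $B(z_i,R)$ has compact closure and $u>0$ on it for large $i$, and
\[
\sup_{B(z_i,R)}(u+f)\to0,\qquad \limsup_{i\to\infty}\ \sup_{B(z_i,R)}|\Rm|\leq4 .
\]
An \emph{invariant} is a continuous, diffeomorphism-invariant function of a finite jet of $(\varphi,\tau/|\tau|)$. In a limit, $\tau/|\tau|$ means $\hat\tau/|\hat\tau|$. The next lemma lets us use the maximum principle on the limits, although they are incomplete.

\begin{lem}\label{lem:extremal}
Let $\mathcal C$ be $\mathcal B$ or $\mathcal C_\delta$. Suppose that $\mathcal C$ is not empty and that every sequence in it has a convergent subsequence. Let $\mathcal I$ be an invariant defined near the base point of every limit of $\mathcal C$. Then there is a limit for which $\mathcal I(0)$ is largest among all limits of $\mathcal C$. On this limit $\mathcal I\leq\mathcal I(0)$ near $0$ if $\mathcal C=\mathcal B$, and on the set $\{u\geq1-\delta\}$ near $0$ if $\mathcal C=\mathcal C_\delta$.
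\end{lem}

\begin{proof}
Choose limits $L_k$ for which $\mathcal I(0)$ tends to its supremum, which might be infinite. From a sequence converging to $L_k$, choose a term that satisfies the defining conditions of $\mathcal C$ for $R=k$ with error at most $1/k$, and on which $\mathcal I$ at the base point is within $1/k$ of its value on $L_k$. These terms form a sequence in $\mathcal C$, and a limit of it attains the supremum.

If $z\in\mathbb B$, then moving the base points to $\Psi_i(z)$ gives another sequence in $\mathcal C$, provided that $u(z)\geq1-\delta$ in the case of $\mathcal C_\delta$. This proves the last statement.
\end{proof}

\subsection{The curvature bound}

\begin{lem}\label{lem:flat}
Every limit of $\mathcal B$ is flat.
\end{lem}

\begin{proof}
Consider any limit. It is torsion-free. Since $u^{-1/2}$ is Lipschitz and $u\to0$, we have $|\hat\tau|=1$, and since $f\to0$, we have $\hat\tau^3=0$. Dividing \eqref{eq:quad} by $|\tau_i|(z_i)$, and the last equation of \eqref{eq:basic} by $u(z_i)$, gives $d\hat\tau=0$ and $d\,{*}\hat\tau^2=0$.

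The splitting $P\oplus Q$ is defined by $\hat\tau$, which is an anti-self-dual form on $Q$. The forms $\vol_Q=-\hat\tau^2$ and $\vol_P=-{*}\hat\tau^2$ are closed and simple. So there are local coordinates with $\vol_P=dy^{123}$ and $\vol_Q=dt^{1234}$, and then
\[
g=G_{ij}(y,t)\,dy^idy^j+G'_{ab}(y,t)\,dt^adt^b,\qquad \det G=\det G'=1 .
\]
Write $d=d_y+d_t$. The forms $\varphi-dy^{123}$ and $\psi-dt^{1234}$ have pure bidegrees $(1,2)$ and $(2,2)$. So $\varphi$ and $\psi$ are closed under $d_y$ and $d_t$ separately. If we freeze the value of $y$ in the coefficients of $\varphi$, we therefore obtain another torsion-free $\G_2$-structure, and hence a Ricci-flat metric. The same is true if we freeze $t$.

By Lemma \ref{lem:KK}, neither $|A|=\frac12|d_tG|$ nor $|A'|=\frac12|d_yG'|$ has a positive local maximum. Both are invariants, so Lemma \ref{lem:extremal} shows that they vanish on every limit of $\mathcal B$.

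Each limit is thus locally a Riemannian product. The 3-dimensional factor is Ricci-flat, hence flat. The 4-dimensional factor is hyperk\"ahler and carries the closed anti-self-dual form $\hat\tau$ of constant length. Let $\mathcal I$ be the norm of the component of $\nabla\hat\tau$ in $Q^*\otimes\Lambda^2Q^*$. By Lemmas \ref{lem:AK} and \ref{lem:extremal}, $\mathcal I=0$ on every limit. So this factor is scalar-flat K\"ahler for the opposite orientation, which gives $W^-=0$, and it is flat as well.
\end{proof}

\begin{prop}\label{prop:curv}
There is $\delta>0$ such that every sequence in $\mathcal C_\delta$ has a convergent subsequence, and every limit has $f(0)\leq1/100$.
\end{prop}

\begin{proof}
We first show that $|\Rm|(z_i)$ is bounded for every sequence in $\mathcal C_0$. If not, pass to a subsequence with $\varrho_i=|\Rm|(z_i)^{-1/4}\to0$. On $B(z_i,\varrho_i)$ we have $u\to1$ uniformly, and so $f\to0$ uniformly by Lemma \ref{lem:grad}. Let $z_i'$ maximise $|\Rm|\cdot(\varrho_i-d(z_i,\cdot))^2$ on this ball, and let $\varrho_i'=\frac12(\varrho_i-d(z_i,z_i'))$. Then $|\Rm|\leq4|\Rm|(z_i')$ on $B(z_i',\varrho_i')$, and $|\Rm|(z_i')\,\varrho_i'^2\to\infty$. Rescaling so that $|\Rm|(z_i')=1$ gives a sequence in $\mathcal B$ with a non-flat limit. This contradicts Lemma \ref{lem:flat}.

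It follows that there are $\delta,\Lambda>0$ such that every sequence in $\mathcal C_{2\delta}$ has $\limsup|\Rm|(z_i)\leq\Lambda$ and $\limsup f(z_i)\leq1/100$. Otherwise, choose one term from a counterexample for each pair $(\delta,\Lambda)=(1/k,k)$. This gives a sequence in $\mathcal C_0$ that contradicts the previous paragraph or Lemma \ref{lem:grad}.

Finally, $|\nabla u|\leq C$ on balls along an admissible sequence. So if the base points of a sequence in $\mathcal C_\delta$ are moved by at most a small fixed distance, the result lies in $\mathcal C_{2\delta}$. The curvature is therefore bounded on balls of a fixed radius, and \S\ref{ssect:local} applies.
\end{proof}

\subsection{The sharp gradient bound}

Fix $\delta$ as in Proposition \ref{prop:curv}. Every limit of $\mathcal C_\delta$ is $\lambda$-quadratic and has $u\leq1$.

\begin{prop}\label{prop:sharp}
On every limit of $\mathcal C_0$ we have $w\leq0$ near the base point.
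\end{prop}

\begin{proof}
Near its base point such a limit has $u>1-\delta$. So it is enough to show that $w(0)\leq0$ for every limit of $\mathcal C_\delta$. Take the limit given by Lemma \ref{lem:extremal} for $\mathcal I=w$, and suppose that $w(0)>0$. Since $m/K>0$ and $u\leq1$, we have $D(0)>0$. Thus $0<f(0)<1/54$, and Proposition \ref{prop:identity} applies.

The restriction of $w$ to the level set of $u$ through $0$ has a local maximum at $0$. The tensor $\Pi$ is non-negative and annihilates the normal direction. So at $0$ we have $\Pi\nabla w=0$, and the left side of \eqref{eq:identity} is non-positive.

The function $w$ also cannot increase in the direction of $\nabla u=KV$, so $Kx\geq0$ at $0$. By \eqref{eq:signs}, $K$ and $p$ have the same sign, so $px\geq0$. If $x\neq0$, then $\Phi\geq24x^2>0$. If $x=0$, then $\Phi>0$ because $fb^2>0$. Thus the right side of \eqref{eq:identity} is positive, a contradiction.
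\end{proof}

\section{The maximum set}\label{sect:max}

In this section $(\mathbb B,\varphi)$ is any limit of $\mathcal C_0$, and we shrink $\mathbb B$ as needed. We have $u\leq1=u(0)$ and $w\leq0$, and the splitting $P\oplus Q$ is defined. Let $X=\{V=0\}$. We write $H_P$, $H_Q$ and $H_{PQ}$ for the blocks of $H$.

\subsection{The Hessian of the scalar curvature}

\begin{lem}\label{lem:X}
The set $X$ is a 4-manifold with $TX=Q|_X$, on which $u=1$. If $y\in P|_X$ is the normal exponential coordinate and $r=|y|$, then
\[
V=-\tfrac m6y+O(r^2),\qquad v=\tfrac m3y+O(r^2),\qquad u=1+O(r^2),\qquad w=O(r^4).
\]
\end{lem}

\begin{proof}
At a point where $u=1$ we have $V=0$ and $w=0$. Since $V$ is a section of $P$, the symmetric map $H$ has image in $P$ at such a point, and so vanishes on $Q$. By \eqref{eq:gradw}, the inequality $\nabla^2w\leq0$ reads $H(H+\frac m6)\leq0$. So the three eigenvalues of $H_P$ lie between $0$ and $-m/6$. Their sum is $\dv V=-m/2$, and hence $H_P=-\frac m6\mathrm{Id}$.

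In particular $V$ is transverse to the zero section of $P$ at $0$, and $X$ is a connected 4-manifold near $0$. As $du=0$ along $X$, we have $u=1$ on $X$, and the first paragraph applies at all of its points. This gives the first three expansions, using \eqref{eq:tausplit}. It also shows that $w$, $\nabla w$ and $\nabla^2w$ vanish along $X$. Since $w\leq0$, the third derivatives vanish too.
\end{proof}

\begin{lem}\label{lem:A}
We have $A=O(r^2)$, $H_{PQ}=O(r^3)$ and $H_P=-\frac m6\mathrm{Id}+O(r^2)$.
\end{lem}

\begin{proof}
Let $Y,Z$ be sections of $P$ and $q$ a section of $Q$. By the symmetry of $H$,
\begin{equation}\label{eq:HPQ}
\langle\nabla_qV,Y\rangle=\langle\nabla_YV,q\rangle=\langle A(Y,V),q\rangle .
\end{equation}
We have $q(u)=0$. Also $q(w)=O(r^4)$, because $q$ is tangent to $X$ along $X$. Taking $Y=V$ in \eqref{eq:HPQ} therefore gives
\begin{equation}\label{eq:AVV}
\langle A(V,V),q\rangle=\tfrac12q(D^2)=\tfrac12q(w)=O(r^4).
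\end{equation}

By \eqref{eq:quad} and \eqref{eq:tausplit}, $d\tau(Y,Z,q)=0$. We expand this with $\nabla$. First, $(\nabla_q\tau)(Y,Z)=\varphi((\nabla_qv)^P,Y,Z)$, and this is $O(r|A|)$ by \eqref{eq:HPQ} and the first equation of \eqref{eq:tausplit}. Second, $(\nabla_Y\tau)(Z,q)=-\tau(A(Y,Z),q)+O(r|A|)$, since $\tau|_P=O(r)$. As $\tau|_Q$ is non-degenerate, we conclude that
\begin{equation}\label{eq:skew}
A(Y,Z)-A(Z,Y)=O(r|A|).
\end{equation}
The leading terms of \eqref{eq:AVV} and \eqref{eq:skew} show that $A=0$ on $X$.

Let $A_{ijk}=(\nabla_{e_i}A)(e_j,e_k)\in Q$ at a point of $X$. By \eqref{eq:skew} it is symmetric in $j,k$. By Lemma \ref{lem:split}(2), $\sum_kI_kA_{ijk}=0$, and hence $\sum_jI_jA_{ijk}=0$. The cubic term of \eqref{eq:AVV} gives $A_{ijk}+A_{jki}+A_{kij}=0$, so also $\sum_iI_iA_{ijk}=0$. For fixed $k$, the skew map $A_{ijk}-A_{jik}$ is then primitive, and vanishes by Lemma \ref{lem:split}(3). Thus $A_{ijk}$ is totally symmetric with zero cyclic sum, so it is zero. This proves $A=O(r^2)$, and \eqref{eq:HPQ} gives $H_{PQ}=O(r^3)$.

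Finally, \eqref{eq:gradw} gives $\langle(H+\frac m6)V,V\rangle=O(r^4)$, so $(\nabla_yH)(y,y)=0$ on $X$. The tensor $\nabla H$ is totally symmetric on $X$, by the Ricci identity and $V=0$. Hence its restriction to $P$ vanishes. Since $A=0$ on $X$, this restriction is the normal derivative of $H_P$.
\end{proof}

\subsection{The geometry of the maximum set}

Choose an oriented orthonormal frame $e_i$ of $P|_X$, with connection forms $\alpha^i_j$ and curvature forms $R^i_j$. Write $y=y^ie_i$ and $\Dy^i=dy^i+\alpha^i_jy^j$. A form has \emph{type} $(j,k)$ if it has degree $j$ in the $\Dy^i$ and degree $k$ in the forms pulled back from $X$. We call the latter \emph{horizontal}. The exterior derivative is the sum of the fibre derivative, of type $(1,0)$, the covariant derivative $d^\nabla$, of type $(0,1)$, and an algebraic term of type $(-1,2)$ that replaces $\Dy^i$ by $R^i_jy^j$.

\begin{lem}\label{lem:fermi}
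Up to errors $O(r^2)$, the forms that annihilate $P$ are horizontal. There is an orthonormal coframe $e^i=\Dy^i+O(r^2)$ of $P$, annihilating $Q$, whose horizontal part is $O(r^3)$.
\end{lem}

\begin{proof}
In normal exponential coordinates, up to errors $O(r^2)$, the $\Dy^i$ are orthonormal and orthogonal to the horizontal forms. The fibres are totally geodesic at $X$, and $A=0$ on $X$, so $P$ is tangent to the fibres up to $O(r^2)$. This gives everything except the last assertion.

Write the horizontal part of $e^i$ as $\Gamma^i_{jk}y^jy^k+O(r^3)$, where $\Gamma^i_{jk}=\Gamma^i_{kj}$ are 1-forms on $X$. For $q\in Q$,
\begin{align*}
2(\Gamma^i_{jk}+\Gamma^j_{ik})(q)\,y^k+O(r^2)&=de^i(e_j,q)+de^j(e_i,q)\\
&=\langle A(e_i,e_j)+A(e_j,e_i),q\rangle=O(r^2).
\end{align*}
So $\Gamma^i_{jk}$ is skew in $i,j$ and symmetric in $j,k$, and hence zero.
\end{proof}

From now on $\Sigma_i$ and $\sigma$ denote the restrictions of these forms to $X$, and we write $\Sigma_i(y)$ and $\sigma(y)$ for the forms on $\mathbb B$. The form $\sigma=\tau|_X$ has length one. It is closed, since the right side of \eqref{eq:quad} vanishes on $X$.

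By \eqref{eq:tausplit} and Lemma \ref{lem:X}, the $(1,2)$-part of \eqref{eq:quad} at $y=0$ is
\[
\Dy^i\wedge\big(\partial_i\sigma(y)-\tfrac m6\Sigma_i\big)=\mu\,\Dy^i\wedge\Sigma_i .
\]
Since $\mu+\frac m6=\frac16$, this says that
\begin{equation}\label{eq:sigma}
\sigma(y)=\sigma+\tfrac16y^i\Sigma_i+O(r^2).
\end{equation}

\begin{lem}\label{lem:einstein}
The manifold $X$ is Einstein, with $W^+=0$ and scalar curvature $s$, and $\sigma$ is parallel. The curvature of the normal bundle is self-dual. Moreover $\vol_Q=\vol_X+O(r^2)$ and
\begin{equation}\label{eq:trQ}
\tr H_Q=\frac{2(m-s)}{m}\,D^2+O(r^3).
\end{equation}
\end{lem}

\begin{proof}
Write $y^\flat=y^i\Dy^i$ and $\Sigma=\Dy^i\wedge\Sigma_i$. We compute the $(2,2)$-part of the equation $d\,{*}\tau^2=-2\nu V^\flat\wedge\varphi$ to first order in $y$, using \eqref{eq:tausplit}. The term $(2|v|^2-u)e^{123}$ contributes $-R^i_jy^j\wedge{\star}\Dy^i$. We have $dv^\flat=O(r^2)$, because $V^\flat$ is closed. By \eqref{eq:sigma}, the term $-v^\flat\wedge(2\sigma(y)+\Sigma_v)$ therefore contributes $\frac m3y^\flat\wedge(\frac13+\frac m3)\Sigma$. The right side is $\frac{m\nu}3\,y^\flat\wedge\Sigma$. Hence
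\[
R^i_jy^j\wedge{\star}\Dy^i=-\tfrac s{12}\,y^\flat\wedge\Sigma,
\qquad\text{that is,}\qquad R^i_j=-\tfrac s{12}\,\eps_{ijk}\Sigma_k .
\]
By Lemma \ref{lem:split}(1), this is also the curvature of $\Lambda^2_+T^*X$. So $X$ is Einstein, with $W^+=0$ and scalar curvature $s$. To check the sign, note that the $(2,0)$-form $\Sigma_2-i\Sigma_3$ of $I_1$ has curvature $\frac{is}{12}\Sigma_1$, and that the canonical bundle of a K\"ahler metric has curvature $i$ times the Ricci form.

On $X$, the tensor $\nabla\sigma$ is the component of $\nabla\tau$ in $Q^*\otimes\Lambda^2Q^*$, so its norm is the restriction of an invariant. All of the above holds for every limit of $\mathcal C_0$, and $s>0$. Lemmas \ref{lem:AK} and \ref{lem:extremal} therefore give $\nabla\sigma=0$ for every such limit.

Now evaluate $d\psi=\tau\wedge\varphi$ on one vector of $P$ and four vectors of $Q$. The right side gives $-v^\flat\wedge\vol_Q$. The term $d({\star}e^i\wedge\Sigma_i(y))$ gives
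\[
\eps_{ijk}R^j_ly^l\wedge e^k\wedge\Sigma_i+O(r^2)=-\tfrac s3\,y^\flat\wedge\vol_Q+O(r^2).
\]
So this component of $d\vol_Q$ is $\frac{s-m}3\,y^\flat\wedge\vol_Q+O(r^2)$. It vanishes at $y=0$, which gives $\vol_Q=\vol_X+O(r^2)$. Its contraction with $V$ is $(\tr H_Q)\vol_Q$. Since $D^2=m^2r^2/36+O(r^3)$, we obtain \eqref{eq:trQ}.
\end{proof}

\begin{lem}\label{lem:HQ}
Off $X$ we have $H_Q=\frac16D\,\sigma(\cdot,I_\xi\cdot)+O(r^2)$. In particular,
\[
|H_Q|^2=\tfrac1{18}D^2+O(r^3),\qquad H_{12}=O(r^2).
\]
\end{lem}

\begin{proof}
Write $\Sigma_i(y)=\Sigma_i+y^jS_{ij}+O(r^2)$, where the $S_{ij}$ are 2-forms on $X$. By Lemma \ref{lem:fermi},
\[
\varphi=\Dy^{123}+\Dy^i\wedge(\Sigma_i+y^jS_{ij})+O(r^2),
\]
and the $(0,3)$-part of the error is $O(r^3)$. The $(2,2)$-part of $d\varphi=0$ at $y=0$ gives $S_{ij}=S_{ji}$. The $(1,3)$-part, to first order in $y$, gives $d^\nabla S=0$.

Since $\Sigma_i(y)\wedge\Sigma_j(y)=2\delta_{ij}\vol_X+O(r^2)$, the form $\Sigma_i\wedge S_{jk}$ is skew in $i,j$. It is also symmetric in $j,k$, so it vanishes, and each $S_{ij}$ is anti-self-dual. From $\sigma(y)\wedge\Sigma_i(y)=0$ and \eqref{eq:sigma} we get $\sigma\wedge S_{ij}=-\frac13\delta_{ij}\vol_X$. As $\sigma\wedge\sigma=-\vol_X$,
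\[
S_{ij}=\tfrac13\delta_{ij}\,\sigma+S^\perp_{ij},\qquad S^\perp_{ij}\perp\sigma .
\]

Thus $S^\perp$ is a closed anti-self-dual 2-form with values in $\mathrm{Sym}^2P^*$. It is therefore harmonic. The curvature of this bundle is self-dual, so it does not appear in the Weitzenb\"ock formula \cite{BL}, which reads
\[
\nabla^*\nabla S^\perp-2W^-S^\perp+\tfrac s3S^\perp=0 .
\]
Because $\sigma$ is a K\"ahler form, $W^-$ acts as $-s/12$ on its orthogonal complement. Hence $\Delta_X|S^\perp|^2\geq s|S^\perp|^2$. The tensor $S$ is algebraically equivalent to the second fundamental form $A'$ of $X$, so $|S^\perp|$ is the restriction of an invariant. By Lemma \ref{lem:extremal} and $s>0$, we have $S^\perp=0$.

Consider the variation of the structure on $Q$ in the normal direction $e_1$. To first order $\Sigma_2$ and $\Sigma_3$ are fixed, so $I_1$ is fixed, while $\Sigma_1$ has derivative $\sigma/3$. So the metric $\Sigma_1(\cdot,I_1\cdot)$ has derivative $\frac13\sigma(\cdot,I_1\cdot)$. The direction $e_1$ is arbitrary, and $H=\frac12\mathcal L_Vg$, which gives the formula for $H_Q$. In a frame that diagonalises $\tau$, the tensor $\sigma(\cdot,I_\xi\cdot)$ is diagonal up to $O(r)$, with eigenvalues $\pm1/\sqrt2$. The remaining statements follow.
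\end{proof}

\subsection{Proof of the main theorem}\label{ssect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:pick} and Proposition \ref{prop:easy}, it suffices to show that $\mathcal C_0$ is empty when $\lambda$ lies in the range \eqref{eq:range}. Suppose that it is not. By Proposition \ref{prop:curv} there is a limit, to which the results of this section apply.

Write $w=w_4+O(r^5)$, where $w_4$ is a homogeneous quartic polynomial on each fibre of $P|_X$. The mean of $w_4$ over the sphere of radius $r$ in a fibre is $\beta\,(mr/6)^4$, for some function $\beta$ on $X$. We compute $\beta$ twice.

\emph{First computation.} The Bochner formula for the gradient field $V$, together with \eqref{eq:bry}, \eqref{eq:ric} and \eqref{eq:basic}, gives
\[
\tfrac12\Delta D^2=|H|^2-\Big(\frac{1+2m}6+mK\Big)uD^2,\qquad
\frac m{18K}\Delta u^3=-\frac{m^2u^4}{12}+\frac{mK}3uD^2 .
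\]
By Lemma \ref{lem:A}, the trace-free part of $H_P$ and the block $H_{PQ}$ contribute only $O(r^4)$ to $|H|^2$. Since $\tr H_P=-\frac12mu^2-\tr H_Q$, equation \eqref{eq:trQ} and Lemma \ref{lem:HQ} give
\[
|H|^2=\frac{m^2u^4}{12}+\Big(\frac{2(m-s)}3+\frac1{18}\Big)D^2+O(r^3).
\]
Adding these formulas,
\[
\tfrac12\Delta w=-\tfrac19(1-3m+6s+6mK)D^2+O(r^3).
\]
Now
\[
1-3m+6s+6mK=\frac{1+14m-7m^2-260m^3}{1+m}=6b(1+13m).
\]
The leading term of $\Delta w$ is the fibre Laplacian of $w_4$. Taking spherical means, and using $\Delta r^4=20r^2$ on $\R^3$, we find
\begin{equation}\label{eq:beta1}
\beta=-\frac{12\,b\,(1+13m)}{5m^2}.
\end{equation}
In particular, $\beta$ is constant on $X$.

\emph{Second computation.} We take the terms of order $r^4$ in \eqref{eq:identity}, which holds off $X$. On $Q$ we have $\Pi=\frac12\mathrm{Id}+O(r)$. On $P$ we have
\[
\Pi=|v|^2-v\otimes v=\tfrac{m^2}9(r^2-y\otimes y)+O(r^3).
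\]
The components of $\nabla w$ in $Q$ and $P$ are $O(r^4)$ and $O(r^3)$ respectively. So $\Pi(\nabla w,\nabla w)=O(r^8)$, and the left side of \eqref{eq:identity} is
\[
\tfrac12\Delta_Xw_4+\tfrac{m^2}9\Delta_{S^2}w_4+O(r^5).
\]
Here $\Delta_X$ is the horizontal Laplacian of the normal connection, and $\Delta_{S^2}$ is the angular Laplacian of the fibres. Both terms have spherical mean zero. For the first, this is because the connection is metric and $\beta$ is constant.

On the right side, $H_{23}$ and $H_{31}$ are $O(r^3)$ by Lemma \ref{lem:A}, while $a_3H_{12}=O(r^3)$ by Lemma \ref{lem:HQ}. So the last term of \eqref{eq:identity} is $O(r^6)$. We also have $V(w)=-\frac{2m}3w_4+O(r^5)$, and hence $x=O(r^2)$. The right side is therefore
\[
\tfrac23\,pm\,w_4+64\,b^2(mr/6)^4+O(r^5).
\]
Taking spherical means,
\begin{equation}\label{eq:beta2}
\beta=-\frac{96\,b^2}{pm}.
\end{equation}

Since $b\neq0$, equations \eqref{eq:beta1} and \eqref{eq:beta2} imply
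\[
0=p(1+13m)-40mb=\frac{10m^3-11m^2+22m+3}{3(1+m)}.
\]
The cubic in the numerator is increasing. It is negative at $m=-2/7$ and positive at $m=0$. So it has no zero in $(-1,-\frac27)\cup(0,\frac17)$, and this contradiction completes the proof.
\end{proof}

\end{document}
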